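\documentclass[11pt,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand\cc{\mathbb C}
\newcommand\e{\varepsilon}
\newcommand\G{\Gamma}
\newcommand\dist{\operatorname{dist}}
\newcommand\inj{\operatorname{inj}}
\newcommand\Wr{\operatorname{Wr}}
\newcommand\Area{\operatorname{Area}}

\title{Restricted infinitesimal Hilbert 16th problem:\\
all the ovals at once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The restricted problem for all the ovals}

Let $H$ be a real polynomial in two variables of degree $n+1$, and let
$\omega$ be a real polynomial one-form with coefficients of degree at most
$m$. Throughout the paper $n\ge3$. An {\it oval} is a compact component of
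a real level curve $\{H=t\}$ that contains no critical points. Every oval
belongs to a maximal continuous family $\G=\{\gamma_t\}$, called briefly a
{\it family}. Its parameter $t$ ranges over an open interval $\sigma_\G$. Put
\begin{equation}
I_\G(t)=\int_{\gamma_t}\omega,\qquad t\in\sigma_\G. \label{int}
\end{equation}
Denote by $Z(\G)$ the number of isolated zeros of $I_\G$, counted with
multiplicities. The Infinitesimal Hilbert 16th Problem asks for upper bounds
of these numbers, the classical case being $m=n$. A perturbation of a
Hamiltonian system acts on all the families simultaneously. Hence the
quantity related to the number of its limit cycles is
$$Z(H,\omega)=\sum_\G Z(\G).$$

In the restricted version of the problem \cite{GI} the bound may depend on
the gap between $H$ and the degenerate polynomials. We recall the
definitions. A polynomial is {\it ultra-Morse} if it has $n^2$ distinct
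complex critical values and its highest homogeneous part is square free. It
is {\it balanced} if $\{|t|\le2\}$ is the smallest disk containing these
values. A real ultra-Morse polynomial is made balanced by a real affine change
of $t$, which preserves the numbers $Z(\G)$. After this change, let $c''(H)$
be the minimum of $1$ and of $n^2$ times the least distance between two
critical values. Put
\begin{equation}
\nu=\frac{c''(H)}{4n^2},\qquad L=\log\frac n{c''(H)}. \label{nuL}
\end{equation}

\subsection{Main results}

The notation $X\lesssim Y$ means that $X\le CY$. Here and below $C$ and $c$
are positive absolute constants, not always the same.

\medskip
{\bf Theorem A.} {\it For any real ultra-Morse polynomial $H$ of degree $n+1$
and any real form $\omega$ of degree at most $m$,}
\begin{gather}
Z(H,\omega)\lesssim n^3(n^3+m)\,(nL^{3/2}+L^3), \label{l1}\\
\Big(\sum_\G Z(\G)^2\Big)^{1/2}\lesssim n^3(n^3+m)\,L^3. \label{l2}
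\end{gather}

{\bf Addendum.} {\it If $H$ has exactly $k$ nonreal critical values, then for
any family with a bounded interval $\sigma_\G$,}
$$Z(\G)\lesssim n^2(n^3+m)\sqrt{k+1}\,L.$$

Let $m=n$ and disregard the powers of $L$. Then all the ovals together carry
$O(n^7)$ zeros. There may be of order $n^2$ families, but by (\ref{l2}) the
$j$th largest of the numbers $Z(\G)$ is $O(n^6/\sqrt j)$. The analytic part
of the proof also gives the following result, in which $H$ is not restricted
at all.

\medskip
{\bf Theorem B.} {\it Let $H$ be any complex polynomial of degree at most
$n+1$, and $\omega$ a complex form of degree at most $m$. Let
$\gamma_t\subset\{H=t,\ dH\ne0\}$ be a continuous family of loops,
parametrized by an open disk. If the integral of $\omega$ over $\gamma_t$ is
not identically zero, then it has at most
$$Cn^2(n^3+m)$$
zeros, counted with multiplicities, in the concentric open disk of half the
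radius.}
\medskip

The disk in Theorem B may contain any number of critical values. In
particular, for $m=n$ every oval has a neighborhood that carries only
$O(n^5)$ isolated zeros, for all forms $\omega$ and all sufficiently small
perturbations of $H$.

We do not know whether Theorem A holds with $L$ replaced by a constant. The
exponents are not claimed to be optimal, and the absolute constants are not
computed.

\subsection{Historical remarks}

A.N.~Varchenko \cite{V} and A.G.~Khovanskii \cite{Kh} proved that the number
of zeros is bounded in terms of the degrees. Theorem A of A.~Glutsyuk and
Yu.~Ilyashenko \cite{GI} concerns one family and $m=n$. It gives
$$Z(\G)\le(1-\log c'(H))\,e^{5000n^4/c''(H)},$$
where $c'(H)$ measures the separation of the linear factors of the highest
part of $H$. Estimate (\ref{l1}) counts all the families, is polynomial in
$n$ and in $\log(1/c'')$, and does not involve $c'$.

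The first explicit bound uniform in $H$, doubly exponential in $n$, is due to
G.~Binyamini, D.~Novikov and S.~Yakovenko \cite{BNY}. The work closest to ours
is the recent preprint of G.~Dong, C.~Liu and Y.~Sun \cite{DLS}. They prove
for all $H$ that
$$Z(H,\omega)<13n^{12}+18n^9\max(m-n,0).$$
For $m=n$ estimate (\ref{l1}) has a smaller order whenever
$\log(1/c'')=o(n^2)$. For more degenerate polynomials it does not supersede
their result. For comparison, the multiplicity of a single zero is $O(n^4)$ by
a theorem of P.~Marde\v si\'c \cite{M}, and examples with $Z(H,\omega)$ of
order $n^2\log^2n$ are reported in \cite{QS}.

Our starting point is the same as in \cite{DLS}: the integral is
differentiated until the residues at infinity disappear, and its Wronskians
are measured in the Hodge metric. Subsections 2.1 and 2.2 are a version of
that argument. Frenet frames of holomorphic curves go back to the theory of
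H.~Weyl and L.~Ahlfors \cite{A}; their use in bounding oscillation appears in
\cite{NY}. Near the ends of the intervals we follow \cite{GI} and apply the
method of G.S.~Petrov \cite{P}.

Two ingredients seem to be new. First, we bound the growth of an integral by
the {\it maximum} of the contributions of the Wronskians, and not by their
sum. Second, in \cite{DLS} the passage from one family to all of them costs
the factor of order $n^2$ given by the Harnack inequality. We show instead that on
average a critical value affects only a few ovals. The reason is that the
family of level curves has Weil--Petersson area $O(n^2)$.

\subsection{Bernstein index and Main Lemma}

For a closed disk $D$ denote by $\lambda D$ the concentric disk whose radius
is $\lambda$ times that of $D$. The {\it Bernstein index} of a function
$F\not\equiv0$ holomorphic near $D$ is
$$B(F,D)=\log\frac{\max_{\frac34D}|F|}{\max_{\frac12D}|F|}.$$
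We use two standard estimates, cf.\ \cite[1.6, 4.2]{GI}:
\begin{equation}
\#\{t\in\tfrac12D\mid F(t)=0\}\lesssim B(F,D),\qquad
V_\alpha(F)\lesssim B(F,D). \label{gz}
\end{equation}
Here $V_\alpha(F)$ is the variation of $\arg F$ along a circular arc
$\alpha\subset\frac12D$ free of zeros. Both are obtained by dividing $F$ by
the Blaschke product of $\frac34D$ built from the zeros in $\frac58D$, and
applying the maximum principle and the Harnack inequality.

Let $dA$ be the area element. Put
\begin{equation}
r=n^2,\qquad q=\Big\lfloor\frac{m+1}{n+1}\Big\rfloor+1,\qquad
M=r(r+q)\lesssim n(n^3+m). \label{M}
\end{equation}
A {\it period} is a branch of the integral of $\omega$ over a locally constant
family of homology classes of the complex noncritical level curves of $H$.

\medskip
{\bf Main Lemma.} {\it For any complex ultra-Morse polynomial $H$ of degree
$n+1$ and any complex form $\omega$ of degree at most $m$, there exist at most
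$r$ positive measures $\mu_k$ on $\cc$, each of mass $\lesssim M$, with the
following property. If a period $I\not\equiv0$ extends holomorphically to a
neighborhood of a closed disk $D$ of radius $\rho$, then}
\begin{equation}
B(I,D)\lesssim M+\frac1\rho\int_D\max_kp_k\,dA,\qquad
p_k(t)=\int\frac{d\mu_k(s)}{|t-s|}. \label{main}
\end{equation}

\begin{corollary}\label{sum}
Let $I$ satisfy these assumptions in each of the disks $D_1,\dots,D_N$, and
let no point belong to more than $C$ of the disks $2D_i$. Then
$$\sum_iB(I,D_i)\lesssim M(N+n\sqrt N).$$
In particular, $B(I,D)\lesssim nM$ for a single disk.
\end{corollary}

\begin{proof}
Let $\rho_i$ be the radius of $D_i$. Split $D_i$ into sets $D_{ik}$ on which
the maximum in (\ref{main}) equals $p_k$. Let $\pi\rho_i^2a_{ik}$ be their
areas, so that $\sum_{i,k}a_{ik}=N$. The quantity
$$\frac1{\rho_i}\int_{D_{ik}}\frac{dA(t)}{|t-s|}$$
never exceeds $2\pi\sqrt{a_{ik}}$, its value for a disk of the same area
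centered at $s$. For $s\notin2D_i$ it does not exceed $\pi a_{ik}$. Hence its
sum over $i$ is $\lesssim A_k+\sqrt{A_k}$, where $A_k=\sum_ia_{ik}$.
Integrate against $\mu_k$, and note that $\sum_k\sqrt{A_k}\le\sqrt{rN}$.
\end{proof}

\subsection{Theorems A1, A2 and proof of Theorem A}

Let $H$ be real, ultra-Morse and balanced. Its critical values are then at
distance at least $4\nu$ from each other. Every finite endpoint of
$\sigma_\G$ is a critical value, since $H$ is a fibration over the remaining
values, with fibers transversal to the line at infinity.

\begin{proposition}\label{fam}
There are at most $n^2$ families.
\end{proposition}

\begin{proof}
Take one oval from each of $N$ families. The complement of these ovals has $N$
bounded components. Suppose that one of them contains no critical point. By the
Poincar\'e--Hopf theorem it is an annulus, and $H$ fibers it into ovals. Its two
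boundary ovals then belong to one family, a contradiction. Hence $N\le n^2$.
\end{proof}

Consider the segment
$$\sigma'_\G=\{x\in\sigma_\G\mid |x|\le3,\ \dist(x,\partial\sigma_\G)\ge\nu\}.$$
For $x\in\sigma_\G$ let $\rho_\G(x)$ be the largest $\rho\le1$ such that
$(x-\rho,x+\rho)\subset\sigma_\G$ and $I_\G$ extends holomorphically to the
disk $|t-x|<\rho$. This function is $1$-Lipschitz. The integral is analytic on
the whole of $\sigma_\G$, including the critical values that lie there. Hence
\begin{equation}
\rho_\G(x)\ge\min\big(1,\ \dist(x,\partial\sigma_\G),\ \dist(x,S')\big),
\label{rho}
\end{equation}
where $S'$ is the set of nonreal critical values. These come in conjugate
pairs, so $\rho_\G\ge\nu$ on $\sigma'_\G$. Put
$$N_\G=1+\int_{\sigma'_\G}\frac{dx}{\rho_\G(x)}.$$

{\bf Theorem A1.} {\it The number of isolated zeros of $I_\G$ on $\sigma'_\G$
is $\lesssim M(N_\G+n\sqrt{N_\G})$. Moreover,}
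\begin{equation}
\sum_\G N_\G\lesssim n^2L^3. \label{sumN}
\end{equation}

{\bf Theorem A2.} {\it The number of isolated zeros of $I_\G$ on
$\sigma_\G\setminus\sigma'_\G$ is $\lesssim nM$ if $\sigma_\G$ is bounded, and
$\lesssim n^2M$ otherwise. The second case occurs for at most one family.}

\begin{proof}[Proof of Theorem A and of the Addendum]
By these theorems,
\begin{equation}
Z(\G)\lesssim M(N_\G+n\sqrt{N_\G}), \label{one}
\end{equation}
with an extra term $n^2M$ for at most one family. Let $N=\sum N_\G$. By
Proposition \ref{fam}, $\sum\sqrt{N_\G}\le n\sqrt N$. Therefore
$$\sum_\G Z(\G)\lesssim M(N+n^2\sqrt N+n^2),\qquad
\Big(\sum_\G Z(\G)^2\Big)^{1/2}\lesssim M(N+n\sqrt N+n^2).$$
Together with (\ref{sumN}) and (\ref{M}), this gives (\ref{l1}) and (\ref{l2}).

If $S'$ consists of $k\le n^2$ points, then (\ref{rho}) and the inequality
$\rho_\G\ge\nu$ give $N_\G\lesssim(k+1)L$. The Addendum now follows from
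(\ref{one}).
\end{proof}

Section 2 contains the proofs of the Main Lemma and of Theorem B. Theorem A1
is proved in Section 3, and Theorem A2 in Section 4.

\section{Growth of a period in a disk}

\subsection{The space of periods and its metric}

Let $H$ be a complex ultra-Morse polynomial and $S$ the set of its critical
values. Let $W$ be the universal cover of $\cc\setminus S$. Denote by
$\varrho|dt|$ the Poincar\'e metric of $\cc\setminus S$ of curvature $-1$.
We have
\begin{equation}
\Delta\log\varrho=\varrho^2,\qquad \int\varrho^2dA=2\pi(r-1),\qquad
\varrho+|\nabla\log\varrho|\lesssim\frac1{\dist(t,S)}. \label{poinc}
\end{equation}
The last estimate follows from the Schwarz lemma and the Koebe distortion
theorem. For $t\notin S$ the projective closure $C_t$ of $\{H=t\}$ is a smooth
curve of genus $g=n(n-1)/2\ge3$.

We need the following classical properties of periods; see \cite{AGV}, and
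\cite[2.2]{DLS} for proofs in the present setting.

\begin{enumerate}
\item[(P1)] Near $a\in S$ the period over a cycle $\gamma$ has the form
$Y+J\log(t-a)$. The functions $Y,J$ are holomorphic at $a$, and $J(a)=0$.
Here $\pm2\pi iJ$ is the period over the cycle $\delta_a$ vanishing at $a$,
multiplied by the intersection index $\langle\gamma,\delta_a\rangle$. If this
index is zero, then the circuit around $a$ preserves $\gamma$.
\item[(P2)] Near infinity every period is a meromorphic function of
$t^{1/(n+1)}$, with a pole of order at most $m+1$.
\item[(P3)] The periods over small loops around the points of $C_t$ at
infinity are polynomials of degree less than $q$.
\end{enumerate}

By (P3), the $q$th derivative of a period depends only on the class of the
cycle in $H_1(C_t,\cc)$. Let $E$ be the space of these derivatives, regarded
as functions on $W$, and let $d=\dim E\le2g<r$. The dual space $E^*$ is a
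locally constant, monodromy invariant subspace of $H^1(C_t,\cc)$.

By Royden's theorem \cite{R}, the Teichm\"uller metric coincides with the
Kobayashi metric. This implies:

\begin{enumerate}
\item[(P4)] The transport of the curves $C_t$ along a path of Poincar\'e
length $l$ is homotopic to an $e^l$-quasiconformal map.
\end{enumerate}

The squared Hodge norm of a cohomology class is the least Dirichlet integral
of the closed forms that represent it. By (P4), it changes by a factor at most
$e^l$ along such a path. Restrict the Hodge forms to $E^*$ and average them
over $W$ with a fixed smooth radial kernel, supported in the unit Poincar\'e
ball. We get Hermitian forms $h_z$, $z\in W$, on $E^*$. They are equivariant
under the deck transformations and satisfy
\begin{equation}
\|\partial h\|\lesssim\varrho,\qquad
\|\partial\bar\partial h\|\lesssim\varrho^2. \label{dh}
\end{equation}
The derivatives are taken in $t$, and the norms are the operator norms
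relative to $h$. All the lengths in $E^*$, in $E$ and in their exterior powers
are measured by $h$.

\subsection{Wronskians and logarithmic potentials}

Let $\phi(z)\in E^*$ be the evaluation $f\mapsto f(z)$. For $1\le k\le d$ put
$$\Phi_k=\phi\wedge\phi'\wedge\dots\wedge\phi^{(k-1)},\qquad
u_k=\log|\Phi_k|,\qquad v_k=u_k-u_{k-1},$$
where $u_0=0$. Let $\kappa_k=e^{v_{k+1}-v_k}$ for $k<d$, and $\kappa_d=0$.
The coordinates of $\Phi_k$ are Wronskians of $k$ elements of $E$, so
$\Phi_k\not\equiv0$. The functions $u_k,v_k,\kappa_k$ descend to
$\cc\setminus S$.

Call a point {\it ordinary} if it is not in $S$ and $\Phi_d\ne0$ there. At
such a point let $F_k$ be the span of $\phi,\dots,\phi^{(k-1)}$. Let
$e_1,\dots,e_d$ be the orthonormal frame obtained from
$\phi,\dots,\phi^{(d-1)}$ by the Gram--Schmidt process. Then
$\phi^{(k-1)}\equiv e^{v_k}e_k$ modulo $F_{k-1}$.

Near a given ordinary point, $F_k$ has a holomorphic frame
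$X=(X_1,\dots,X_k)$ such that at this point
\begin{equation}
X_j=e_j\ \ (j\le k),\qquad X_j'=0\ \ (j<k),\qquad X_k'=\kappa_ke_{k+1}.
\label{frame}
\end{equation}
Indeed, suitable constant combinations of $\phi,\dots,\phi^{(k-1)}$ have the
required values, and have the required derivatives modulo $F_k$. The
components of the derivatives in $F_k$ are removed on multiplying by a matrix
affine in $t$.

\begin{lemma}\label{pot}
There exist a function $U_0$ and positive measures $\mu_0,\dots,\mu_d$ of mass
$\lesssim M$ such that each $U_k=u_k+U_0$ is a logarithmic potential:
\begin{equation}
U_k(t)=\int\log\frac{|t-s|}{1+|s|}\,d\mu_k(s)+\mathrm{const}. \label{rep}
\end{equation}
Moreover,
\begin{equation}
\int_\cc\kappa_k^2\,dA\lesssim M,\qquad
|\nabla U_0|\lesssim\frac M{\dist(t,S)}. \label{kap}
\end{equation}
\end{lemma}

\begin{proof}
Let $G=X^*hX$ be the Gram matrix of the frame (\ref{frame}). The function
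$2u_k-\log\det G$ is harmonic. At the chosen point, in the basis $e_j$, both
$h$ and $G$ are identity matrices and $X^*X'=0$. Hence
\begin{equation}
\begin{aligned}
\partial G&=X^*(\partial h)X,\\
\partial\bar\partial G&=(X')^*X'+(X')^*(\partial h)X+X^*(\bar\partial h)X'
+X^*(\partial\bar\partial h)X.
\end{aligned}\label{gram}
\end{equation}
By (\ref{dh}), for an absolute constant $C_0$,
$$\Delta u_k=2\operatorname{tr}(\partial\bar\partial G-\partial G\,\bar\partial G)
\ge2\kappa_k^2-C\varrho\kappa_k-Ck\varrho^2\ge\kappa_k^2-C_0r\varrho^2.$$
Put
$$U_0=C_0r\log\varrho+(C_0r+q+r)\sum_{a\in S}\log|t-a|.$$
The second estimate in (\ref{kap}) follows from (\ref{poinc}). All the $U_k$
are subharmonic on $\cc\setminus S$, and $\Delta U_k\ge\kappa_k^2$ for $k\ge1$.

Consider a sector with vertex $a\in S$. By (P1), the space $E$ has a basis
all of whose members but one are holomorphic at $a$. The $j$th derivative of
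the remaining member is $O(|t-a|^{-q-j})$. So the coordinates of $\Phi_k$ are
$O(|t-a|^{-q-k+1})$. By (\ref{dh}), the length of a constant vector grows at
most as a power of $|\log|t-a||$. Thus $U_k$ is bounded from above near $a$,
and extends subharmonically to $a$.

In a sector at infinity the coordinates of $\Phi_k$ are bounded, by (P2). In
the same way we get $U_k\le CM\log|t|+O(1)$. A subharmonic function on $\cc$
with this growth has the form (\ref{rep}), with the measure
$\mu_k=\Delta U_k/2\pi$ of mass at most $CM$; see \cite[Ch.~4]{HK}. This also
gives the first estimate in (\ref{kap}).
\end{proof}

These are the measures of the Main Lemma. Since $v_k=U_k-U_{k-1}$,
\begin{equation}
|\nabla v_k|\le p_k+p_{k-1}\quad\text{almost everywhere}. \label{dv}
\end{equation}

\subsection{A majorant with a small logarithmic gradient}

Let $f\in E$, $f\ne0$. Regard $f$ as a functional on $E^*$, and let
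$\theta_k$ be the norm of its restriction to $F_k$. At the ordinary points put
$$w_k=\min_{1\le j\le k}e^{v_j},\qquad \Psi=\max_{1\le k\le d}w_k\theta_k.$$
The function $\Psi$ is positive and locally Lipschitz. It majorizes the
modulus of the function $f$, because $w_1\theta_1=|f(z)|$.

\begin{lemma}\label{grad}
The local Lipschitz constant of $\log\Psi$ is at most
$$\Lambda=1+C\varrho+\max_k\kappa_k+\max_k|\nabla v_k|.$$
\end{lemma}

\begin{proof}
In the frame (\ref{frame}) we have $\theta_k=|\xi G^{-1/2}|$, where $\xi$ is
the holomorphic row $(f(X_1),\dots,f(X_k))$. At the chosen point
$|\xi'|\le\kappa_k\theta_{k+1}$, the right hand side being zero for $k=d$.
Also $\|\partial G\|\lesssim\varrho$, by (\ref{gram}). Hence
$$|\nabla\theta_k|\le\kappa_k\theta_{k+1}+C\varrho\,\theta_k.$$
Next, $w_{k+1}=\min(w_k,\kappa_ke^{v_k})\ge\min(1,\kappa_k)w_k$, so that
$\kappa_kw_k\le(1+\kappa_k)w_{k+1}$. Finally,
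$|\nabla\log w_k|\le\max_j|\nabla v_j|$. Thus
$|\nabla(w_k\theta_k)|\le\Lambda\Psi$ for every $k$.
\end{proof}

At most points the majorant is not much larger than the nearby values of $f$.

\begin{lemma}\label{good}
Let $t_0$ be an ordinary point with $\dist(t_0,S)\gtrsim1/r$ and
$\max_kp_k(t_0)\lesssim rM$. Then for $\eta=c/(rM)$, with $c$ small enough,
$$\Psi(t_0)\le e^{CM}\max_{|t-t_0|\le\eta}|f|.$$
\end{lemma}

\begin{proof}
By (\ref{rep}), $U_k(t)-U_k(t_0)\le|t-t_0|\,p_k(t_0)$. Together with
(\ref{kap}), this gives $u_k\le u_k(t_0)+1$ in the disk $|t-t_0|\le\eta$. By
(\ref{dh}) and (\ref{poinc}), the forms $h$ at the points of this disk differ
by a factor at most $1+1/r$. So the norms on the exterior powers differ by a
bounded factor.

Let $f_1,\dots,f_d$ be the basis of $E$ dual to $e_1(t_0),\dots,e_d(t_0)$.
Consider the Wronskians $\Delta_k=\Wr(f_1,\dots,f_k)$, with $\Delta_0=1$. We
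have $|\Delta_k(t_0)|=e^{u_k(t_0)}$, and hence
$|\Delta_k|\lesssim|\Delta_k(t_0)|$ in the disk. In a concentric disk of
comparable radius, $\Delta_k$ therefore has no zeros and
$|\Delta_k'/\Delta_k|\lesssim1/\eta$.

The functions $Y_k=\Wr(f_1,\dots,f_k,f)/\Delta_k$ satisfy the classical
recurrence
$$Y_0=f,\qquad Y_k=Y_{k-1}'-\Big(\frac{\Delta_k'}{\Delta_k}
-\frac{\Delta_{k-1}'}{\Delta_{k-1}}\Big)Y_{k-1}.$$
The Cauchy estimates on $r$ nested disks give
$$|Y_k(t_0)|\le(Cr/\eta)^k\max_{|t-t_0|\le\eta}|f|.$$
On the other hand, $\Phi_j=e^{u_j}e_1\wedge\dots\wedge e_j$. Thus at $t_0$ we
have $|Y_{j-1}|=e^{v_j}|f(e_j)|$, and
$$w_k\theta_k\le\sum_{j\le k}e^{v_j}|f(e_j)|=\sum_{j\le k}|Y_{j-1}|.$$
It remains to note that $r\log(Cr^2M)\lesssim M$, since $M\ge r^2$.
\end{proof}

\subsection{Proof of the Main Lemma}

An affine change of $t$ adds constants to the functions $U_k$, and so carries
the measures $\mu_k$ to the corresponding ones. It preserves (\ref{main}).
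Hence we may assume that $D$ is the unit disk. Denote the right hand side of
(\ref{main}) by $R$.

Let $f=I^{(q)}$, and suppose first that $f\not\equiv0$. The function $f$ is
single-valued in $D$. As an element of $E$, it is thus fixed by the monodromy
along all the loops in $D\setminus S$. Hence $\Psi$ is single-valued on the set
of ordinary points of $D$. By (\ref{poinc}), (\ref{kap}), (\ref{dv}) and the
Cauchy--Schwarz inequality,
$$\int_D\Lambda\,dA\lesssim\sqrt r+\sqrt{rM}+\int_D\max_kp_k\,dA\lesssim R.$$

We also have $\int_Dp_k\,dA\lesssim M$, and the nonordinary points form a
countable set. By the Chebyshev inequality we can choose a point $t_0$ and a
circle so that:
\begin{itemize}
\item $\frac18<|t_0|<\frac14$, and $t_0$ satisfies the assumptions of Lemma
\ref{good};
\item the radial segment from $t_0$ to $\partial D$ consists of ordinary
points, and the integral of $\Lambda$ along it is $\lesssim R$;
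\item the circle is centered at $0$, has radius in $(\frac34,1)$, consists of
ordinary points, and the integral of $\Lambda$ along it is $\lesssim R$.
\end{itemize}
By Lemma \ref{grad}, on this circle $|f|\le\Psi\le e^{CR}\Psi(t_0)$. Lemma
\ref{good} and the maximum principle give
$$\max_{\frac34D}|f|\le e^{CR}\max_{\frac38D}|f|.$$
This inequality holds for $f\equiv0$ as well.

Normalize $I$ by $\max_{\frac12D}|I|=1$. By the Cauchy estimates,
$|f|\le8^qq!$ on $\frac38D$. The Taylor formula at $0$ now gives
$$\max_{\frac34D}|I|\le\sum_{j<q}(3/2)^j+8^qe^{CR}.$$
Since $q\le M\le R$, the Main Lemma is proved. \qed

\subsection{Proof of Theorem B}

Let $D$ be a closed concentric subdisk of the given disk. The loops
$\gamma_t$, for $t$ near $D$, lie in a compact set on which $dH\ne0$. Let
$\tilde H$ be an ultra-Morse polynomial of degree $n+1$ close to $H$. By the
implicit function theorem, a small shift along the complex normals moves
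$\gamma_t$ to a continuous family of loops on the smooth parts of the curves
$\{\tilde H=t\}$. The integral $\tilde I$ over these loops is a period of
$\tilde H$, holomorphic near $D$. It tends to the original integral $I$
uniformly on $D$ as $\tilde H\to H$.

By Corollary \ref{sum}, $B(\tilde I,D)\lesssim nM$. Passing to the limit, we
get $B(I,D)\lesssim nM$. Apply (\ref{gz}) and (\ref{M}), and let $D$ exhaust
the given disk. \qed

\section{The number of ovals affected by critical values}

In this section $H$ is real, ultra-Morse and balanced. Each curve $C_t$ is
endowed with its hyperbolic metric of curvature $-1$.

\subsection{Weil--Petersson area and Geometric Lemma}

We use two facts of Teichm\"uller theory.

First, along any piecewise smooth path $t(s)$ in $\cc\setminus S$ with
$|t'|=1$, the curves $C_{t(s)}$ may be identified by diffeomorphisms so that
the derivative of the hyperbolic metrics $g_s$ is the real part of a
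holomorphic quadratic differential \cite{T}. This derivative is traceless, so
the identification {\it preserves area}. Let $b_s(p)$ be the operator norm of
$\frac12\partial_sg_s$ at the point $p$. It bounds the logarithmic derivative
of the length of any tangent vector at $p$. The integral
$$\mathcal W(t(s))=\int_{C_{t(s)}}b_s^2\,dA$$
depends only on the point $t(s)$. Up to an absolute factor,
$\mathcal W|dt|^2$ is the pullback of the Weil--Petersson metric.

Second, let $X\to T$ be a family of stable curves over a compact curve, with
smooth generic fiber. By Wolpert's theorem \cite{W2}, the Weil--Petersson area
of $T$ equals an absolute constant times the self-intersection number
$K_{X/T}^2$ of the relative canonical class.

\begin{lemma}\label{area}
$\int_\cc\mathcal W\,dA\lesssim n^2$.
\end{lemma}

\begin{proof}
Put $l=n+1$ and fix $t_*\notin S$. The projective closure of the surface
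$H(x,y)=t_*+z^l$ is smooth of degree $l$. The common line of the planes
$z=\mathrm{const}$ meets it in $l$ distinct points. Blowing up these points,
we get a family $X\to\mathbb P^1$ of plane curves of degree $l\ge4$. Each
fiber has at most one singular point, a node, and the fiber over $z=\infty$
is smooth. So the fibers are stable, and
$$K_{X/\mathbb P^1}^2=K_X^2+8(g-1)=l(l-4)^2-l+4l(l-3)=l(l-1)(l-3).$$
The $z$-line covers the $t$-line $l$ times. Hence the area of the $t$-line is
an absolute constant times $n(n-2)$.
\end{proof}

{\bf Geometric Lemma.} {\it Let $Q\subset\mathbb R$ be a segment of length
$\lambda\in[\nu,1]$, and let $D_Q$ be the closed disk of radius $\lambda$ with
the same center. Consider the families $\G$ with $Q\subset\sigma_\G$ for which
$I_\G$ does not extend holomorphically from $Q$ to the interior of $2D_Q$. The
number of these families is}
\begin{equation}
\lesssim\#(S\cap5D_Q)+L^2\int_{5D_Q}\mathcal W\,dA. \label{geom}
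\end{equation}

The idea is as follows. On a real curve the ovals stay apart from each other,
except in the thin collars. A vanishing cycle becomes short near its critical
value. If it crosses many ovals, then on the way to this value the metric must
be distorted on a set of large area.

\subsection{Three lemmas on hyperbolic surfaces}

Put $\e=1/100$. Denote by $\inj(p)$ the injectivity radius, and by
$\mathbb B(p,\rho)$ the metric ball. A subscript $s$ refers to the metric
$g_s$. The function $\inj$ is $1$-Lipschitz. If $\inj(p)\ge\e/4$, then
$\inj\ge c$ on $\mathbb B(p,3)$.

By the collar theorem \cite[Ch.~4]{Bu}, the {\it thin part} $\{\inj<2\e\}$
is a disjoint union of annuli. Their cores are the simple closed geodesics of
length less than $4\e$, and their boundary circles have length less than $1$.
A simple closed geodesic that meets such an annulus either is its core, or
crosses the core and both boundary circles. The set $\{\inj<3\e\}$ is likewise
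a disjoint union of annuli, each with a single core.

\begin{lemma}\label{short}
Let $a\in S$ and $0<|t-a|<\nu$. If the cycle vanishing at $a$ along the radius
is not contractible on $C_t$, then its geodesic has length at most
$2\pi^2/y$, where $y=\log(\nu/|t-a|)$.
\end{lemma}

\begin{proof}
Let $t'$ tend to $a$ along the radius, and put $y'=\log(\nu/|t'-a|)$. By the
Morse lemma, the vanishing cycle on $C_{t'}$ is the core of an annulus of
modulus $(y'-O(1))/2\pi$. By the Schwarz lemma, its geodesic has length at most
$2\pi^2/(y'-O(1))$. Comparison with the punctured disk of radius $\nu$ shows
that the Poincar\'e length of $[t,t']$ is at most $\log(y'/y)$. A
$K$-quasiconformal map changes the lengths of closed geodesics by a factor at
most $K$ \cite{W1}. By (P4), the length on $C_t$ is thus at most
$(y'/y)\cdot2\pi^2/(y'-O(1))$. Let $y'\to\infty$.
\end{proof}

For a path as in 3.1, starting at $s=0$, define
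$$b^*_s(p)=\sup_{\mathbb B_s(p,1)}b_s\quad\text{if }\inj_s(p)\ge\e/4,
\qquad b^*_s(p)=0\quad\text{otherwise}.$$
The mean value inequality for holomorphic quadratic differentials gives
$b^*_s(p)^2\lesssim\int_{\mathbb B_s(p,2)}b_s^2\,dA$. Balls of radius $2$ have
bounded area. Hence
\begin{equation}
\int(b^*_s)^2\,dA\lesssim\mathcal W(t(s)). \label{bstar}
\end{equation}

\begin{lemma}\label{stab}
Suppose that $\inj_0(p)\ge\e$ and $\int_0^{s_1}b^*_s(p)\,ds<\log2$. Then every
noncontractible loop that meets $\mathbb B_0(p,\e/2)$ has length at least
$\e/2$ in the metric $g_{s_1}$.
\end{lemma}

\begin{proof}
The set $\mathbb B=\mathbb B_0(p,\e)$ is an embedded disk. Suppose that
\begin{equation}
\tfrac14g_0\le g_s\le4g_0\quad\text{on }\mathbb B \label{bil}
\end{equation}
for all $s$ up to some moment. For these $s$ we have
$\mathbb B\subset\mathbb B_s(p,1)$. A noncontractible loop through $p$ has to
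leave $\mathbb B$, and so $\inj_s(p)\ge\e/2$. Thus $b_s\le b_s^*(p)$ on
$\mathbb B$, and integration shows that the inequalities (\ref{bil}) hold with
constants strictly better than $\frac14$ and $4$. By continuity, (\ref{bil})
holds up to $s=s_1$. The loop in the statement crosses the annulus
$\mathbb B\setminus\mathbb B_0(p,\e/2)$ twice, and each crossing has length at
least $\e/4$ in the metric $g_{s_1}$.
\end{proof}

\begin{lemma}\label{real}
Let $t\in\mathbb R\setminus S$. The ovals on $C_t$ are disjoint simple closed
geodesics. The core of a thin annulus is crossed by at most two of them. If
$\inj(p)\ge\e$, then at most $C$ of them meet $\mathbb B(p,2)$.
\end{lemma}

\begin{proof}
Complex conjugation is an isometric involution of $C_t$, and the ovals are
components of its fixed point set. This gives the first statement.

If a core is crossed by an oval, then it meets its conjugate. Distinct cores
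are disjoint, so it coincides with its conjugate. The involution acts on it
as a reflection, which has exactly two fixed points.

If the distance between two fixed points is less than the injectivity radius
at one of them, then the unique shortest geodesic between them is fixed
pointwise. So the points of $\mathbb B(p,2)$ that lie on distinct ovals are at
distance at least $c$. Comparison of areas gives the last statement.
\end{proof}

\subsection{Proof of the Geometric Lemma}

The proof consists of four steps.

\smallskip
{\it Step 1: choice of a grid.} Consider nested square grids of mesh
$2^{-j}\lambda$, $0\le j\le l$. Choose $l\lesssim L$ so that the diameter of
the smallest squares is less than $\nu e^{-4\pi^2/\e}$. Translate all the grids
by one random vector, uniformly distributed in $[0,\lambda]^2$. Let $\Pi$ be
the union of the squares of level $0$ that meet the square circumscribed about
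$2D_Q$. Almost surely $\Pi$ consists of $5\times5$ squares, lies in $5D_Q$,
and no grid line meets $S$.

For each level, the expectation of $\sum_e|e|\int_e\mathcal W\,|dt|$, where
$e$ ranges over the edges of this level in $\Pi$, is at most
$2\int_{5D_Q}\mathcal W\,dA$. Hence we may fix the translation so that
\begin{equation}
\sum_e|e|\int_e\mathcal W\,|dt|\lesssim L\int_{5D_Q}\mathcal W\,dA,
\label{grid}
\end{equation}
the sum being now taken over the edges of all the levels in $\Pi$.

\smallskip
{\it Step 2: a tree of paths.} Let $T_0$ be the union of the top side of $\Pi$
and of all the vertical edges of level $0$. It is a tree. Take for its root a
point $x_0\in T_0\cap Q$. Given a spanning tree $T_j$ of the grid of level $j$,
extend it as follows. Join the midpoint of each edge not contained in $T_j$ to
one of the ends of this edge. Then join the center of each square to the
midpoint of its bottom side. The result is a spanning tree $T_{j+1}$ of the
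next grid.

Put $T=T_l$. The path in $T$ from the root to any vertex is covered by
$\lesssim L$ grid edges contained in $T$, a bounded number from each level.

For $a\in S\cap\Pi$ let $t_a$ be a vertex of the smallest square containing
$a$. Distinct critical values lie in distinct smallest squares. Thus $T$
together with the segments $[t_a,a]$ is an embedded tree. Consequently, the
loops that go from $x_0$ along this tree and once around one of the points $a$
generate $\pi_1(\Pi\setminus S,x_0)$.

Identify the curves $C_t$, $t\in T$, with $C_{x_0}$ along $T$ as in 3.1. Let
$\delta_a$ be the cycle on $C_{t_a}$ that vanishes along $[t_a,a]$. Call an
oval $\gamma\subset C_{x_0}$ {\it affected} if
$\langle\gamma,\delta_a\rangle\ne0$ for some $a\in S\cap\Pi$. By (P1), the
period over an oval that is not affected is single-valued and bounded near the
points of $S\cap\Pi$. So it is holomorphic inside $\Pi$. Distinct families have
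distinct ovals on $C_{x_0}$. It therefore suffices to bound the number of
affected ovals.

Contractible cycles $\delta_a$ play no role. Represent each of the others by
its geodesic on $C_{t_a}$. By Lemma \ref{short}, it has length less than $\e/2$
in the metric of $C_{t_a}$.

\smallskip
{\it Step 3: the distorted set.} From now on the thin part, the balls and the
areas refer to $C_{x_0}$. Let $\mathcal D$ be the set of points $p$ for which
$\int b^*(p)\,ds\ge\log2$ along the path in $T$ from $x_0$ to some vertex. By
the Cauchy--Schwarz inequality, for $p\in\mathcal D$,
$$1\lesssim L\sum_{e\subset T}|e|\int_eb^*(p)^2\,|dt|.$$
Integrate in $p$ and recall that the identifications preserve area. By
(\ref{bstar}) and (\ref{grid}),
\begin{equation}
\Area\mathcal D\lesssim L^2\int_{5D_Q}\mathcal W\,dA. \label{bad}
\end{equation}

Let $p\in\delta_a$ and $\inj(p)\ge2\e$. Then
\begin{equation}
\mathbb B(p,\e/2)\subset\mathcal D. \label{ball}
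\end{equation}
Indeed, any point $p'$ of this ball has $\inj(p')\ge\e$, and $\delta_a$ meets
$\mathbb B(p',\e/2)$. If $p'\notin\mathcal D$, then Lemma \ref{stab}
contradicts the bound on the length of $\delta_a$ from Step 2.

\smallskip
{\it Step 4: counting the ovals.} Suppose that $\delta_a$ lies entirely in
the thin part. Then it is homologous to a multiple of a core. By Lemma
\ref{real}, it affects at most two ovals. Such cycles account for the first
term in (\ref{geom}).

Now let an oval $\gamma$ be affected by a cycle $\delta_a$ that is not
contained in the thin part. The two curves have a common point. If this point
is outside the thin part, denote it by $p_\gamma$. Otherwise it belongs to a
thin annulus. Then $\delta_a$ meets the boundary of this annulus, and we take
for $p_\gamma$ one of the points where it does. In both cases (\ref{ball})
holds for $p=p_\gamma$. By the collar theorem, there are two possibilities:
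\begin{enumerate}
\item[(i)] $\dist(p_\gamma,\gamma)\le1$;
\item[(ii)] $\gamma$ is the core of a thin annulus with $p_\gamma$ on its
boundary.
\end{enumerate}

Suppose that a point $p$ belongs to several of the balls
$\mathbb B(p_\gamma,\e/2)$. Then $\inj(p)\ge\e$. By Lemma \ref{real}, at most
$C$ of the corresponding ovals satisfy (i). At most one satisfies (ii), namely
the core of the component of $\{\inj<3\e\}$ that contains $p$. The balls are
embedded, have area at least $c$, and lie in $\mathcal D$. So the number of
ovals under consideration is $\lesssim\Area\mathcal D$. Together with
(\ref{bad}), this proves the Geometric Lemma. \qed

\subsection{Proof of Theorem A1}

Let $I_\G\not\equiv0$. Starting from the left end of $\sigma'_\G$, mark
consecutive points $x_i\in\sigma'_\G$ at distance $1/20$ in the metric
$dx/\rho_\G$. There are $\lesssim N_\G$ of them. Let $D_i$ be the closed disk
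with center $x_i$ and radius $\rho_\G(x_i)/4$. Since $\rho_\G$ is
$1$-Lipschitz, the disks $\frac12D_i$ cover $\sigma'_\G$. If $2D_i$ meets
$2D_j$, then the distance between $x_i$ and $x_j$ in our metric is at most
$2\log2$. So the disks $2D_i$ have bounded overlap. The first statement of the
theorem follows from Corollary \ref{sum} and (\ref{gz}).

To prove (\ref{sumN}), fix $\lambda=2^{-j}\in[\nu,1]$ and cut $[-3,3]$ into
segments $Q$ of length $\lambda$. Suppose that $\rho_\G(x)<\lambda$ for some
$x\in Q\cap\sigma'_\G$. Then either $Q$ is within distance $\lambda$ of an
endpoint of $\sigma_\G$, or $\G$ is one of the families counted in the
Geometric Lemma for $Q$. For a given family the first case occurs for at most
$C$ segments. The disks $5D_Q$ have bounded overlap. By Proposition \ref{fam},
estimate (\ref{geom}) and Lemma \ref{area}, the number of such pairs $(\G,Q)$
is $\lesssim n^2L^2$. Hence
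$$\sum_\G\frac1\lambda\operatorname{length}
\{x\in\sigma'_\G\mid\rho_\G(x)<\lambda\}\lesssim n^2L^2.$$
Since $\nu\le\rho_\G\le1$ on $\sigma'_\G$, we have
$$N_\G\le7+\sum_\lambda\frac2\lambda\operatorname{length}
\{x\in\sigma'_\G\mid\rho_\G(x)<\lambda\}.$$
There are $\lesssim L$ values of $\lambda$. Summation over $\G$ gives
(\ref{sumN}). \qed

\section{Zeros near the ends of the intervals}

Here we prove Theorem A2. We write $I=I_\G$ and assume that $I\not\equiv0$.

\subsection{A finite endpoint: Petrov's method}

Let $a$ be a finite left endpoint of $\sigma_\G$; a right endpoint is treated
by changing the sign of $H$. We show that $I$ has $\lesssim nM$ zeros on
$(a,a+\nu)$.

By (P1), $I=Y+J\log(t-a)$, where $Y$ and $J$ are holomorphic for
$|t-a|<4\nu$. This representation is unique, and $I$ is real on $(a,a+4\nu)$.
So $Y$ and $J$ are real on the real axis. Let $D$ be the disk $|t-a|\le3\nu$.
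If $J\equiv0$, it suffices to apply Corollary \ref{sum} and (\ref{gz}) to $I$
in $D$. Otherwise apply them to $J$, which is a multiple of a period. We find
that the number $N_J$ of zeros of $J$ in $\frac12D$ is $\lesssim nM$.

Choose $\rho\in(\nu,\frac32\nu)$ so that $I$ and $J$ have no zeros on the arc
$\alpha=\{a+\rho e^{i\varphi}\mid|\varphi|\le\pi\}$. This arc is covered by a
bounded number of disks $\frac12D_i$, where the $D_i$ are centered on $\alpha$
and have radius $\rho/2$. The $D_i$ contain no critical values. By Corollary
\ref{sum} and (\ref{gz}), $V_\alpha(I)\lesssim nM$.

Let $P$ be the monic polynomial whose zeros are the common zeros of $Y$ and
$J$ in $|t-a|<\rho$, with their common multiplicities. It is real, and
$\deg P\le N_J$. Put
$$I_1=I/P=Y_1+J_1\log(t-a).$$
We apply the argument principle to $I_1$ in the domain
$\{\psi<|t-a|<\rho,\ |\arg(t-a)|<\pi\}$, where $\psi>0$ is small.

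Along the outer arc, the increment of $\arg I_1$ is at most
$V_\alpha(I)+2\pi\deg P$.

On the two banks of the cut, $\operatorname{Im}I_1=\pm\pi J_1$. Since $Y_1$
and $J_1$ have no common zeros, $I_1$ does not vanish there. Between consecutive
zeros of $J_1$ its argument changes by at most $\pi$. So each bank contributes
at most $\pi(N_J+1)$.

As $t\to a$, either $I_1\sim J_1(a)\log(t-a)$ with $J_1(a)\ne0$, or
$I_1\to Y_1(a)\ne0$. In both cases the increment along the inner arc tends to
zero with $\psi$.

Thus $I_1$ has $\lesssim nM$ zeros in the domain, uniformly in $\psi$. Adding
the zeros of $P$, we get the required estimate.

\subsection{An infinite endpoint}

Let $H_{n+1}$ be the highest homogeneous part of $H$. As $t\to\pm\infty$, the
rescaled curves $C_t$ tend to the smooth projective curve $\{H_{n+1}=\pm1\}$,
which is transversal to the line at infinity. The radial projection of its
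real affine part to the unit circle is injective and open. So this part has a
compact component only if $\pm H_{n+1}>0$ outside the origin, and it is then
connected. Hence at most one family has an unbounded interval $\sigma_\G$.

For this family it remains to count the zeros with $|t|>3$. By (P2), in the
domain $|t|>2$ the integral is a single-valued function of $z=t^{1/(n+1)}$,
with a pole of order at most $m+1$ at infinity. Choose a circle
$|z|^{n+1}=\rho$, with $\frac52<\rho<3$, free of zeros of $I$. Its image in the
$t$-plane is a circle traversed $n+1$ times. Split this path into $\lesssim n$
arcs, each contained in a disk $\frac12D_i$, where $D_i$ has radius $\rho/10$
and is centered on the circle. The $D_i$ contain no critical values. By
Corollary \ref{sum} and (\ref{gz}), the variation of $\arg I$ along each arc is
$\lesssim nM$. By the argument principle in the variable $z$, the number of
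zeros outside the circle is
$$\lesssim m+1+n^2M\lesssim n^2M.$$
Together with 4.1, this proves Theorem A2 and completes the proof of
Theorem~A. \qed

\begin{thebibliography}{99}

\bibitem{A} L.V.~Ahlfors, The theory of meromorphic curves, Acta Soc. Sci.
Fennicae, Nova Ser. A 3 (1941), no.~4.

\bibitem{AGV} V.I.~Arnold, S.M.~Gusein-Zade, A.N.~Varchenko, Singularities of
differentiable maps, Vol.~II, Birkh\"auser, 1988.

\bibitem{BNY} G.~Binyamini, D.~Novikov, S.~Yakovenko, On the number of zeros
of Abelian integrals, Invent. Math. 181 (2010), 227--289.

\bibitem{Bu} P.~Buser, Geometry and spectra of compact Riemann surfaces,
Birkh\"auser, 1992.

\bibitem{DLS} G.~Dong, C.~Liu, Y.~Sun, A polynomial bound for the zeros of
Abelian integrals, arXiv:2612.22725.

\bibitem{GI} A.~Glutsyuk, Yu.~Ilyashenko, Restricted version of the
infinitesimal Hilbert 16th problem, arXiv:math/0112156.

\bibitem{HK} W.K.~Hayman, P.B.~Kennedy, Subharmonic functions, Vol.~I,
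Academic Press, 1976.

\bibitem{Kh} A.G.~Khovanskii, Real analytic varieties with the finiteness
property and complex Abelian integrals, Funct. Anal. Appl. 18 (1984),
119--127.

\bibitem{M} P.~Marde\v si\'c, An explicit bound for the multiplicity of zeros
of generic Abelian integrals, Nonlinearity 4 (1991), 845--852.

\bibitem{NY} D.~Novikov, S.~Yakovenko, Integral curvatures, oscillation and
rotation of spatial curves around affine subspaces, J. Dynam. Control Systems
2 (1996), 157--191.

\bibitem{P} G.S.~Petrov, The Chebyshev property of elliptic integrals, Funct.
Anal. Appl. 22 (1988), 72--73.

\bibitem{QS} C.~Qin, X.~Sun, Hierarchical Melnikov realization: logarithmic
factor improvement to Hilbert number lower bounds, arXiv:2610.12218.

\bibitem{R} H.L.~Royden, Automorphisms and isometries of Teichm\"uller space,
in: Advances in the theory of Riemann surfaces, Ann. of Math. Studies 66
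(1971), 369--383.

\bibitem{T} A.J.~Tromba, Teichm\"uller theory in Riemannian geometry,
Birkh\"auser, 1992.

\bibitem{V} A.N.~Varchenko, Estimate of the number of zeros of an Abelian
integral depending on a parameter and limit cycles, Funct. Anal. Appl. 18
(1984), 98--108.

\bibitem{W1} S.A.~Wolpert, The length spectra as moduli for compact Riemann
surfaces, Ann. of Math. 109 (1979), 323--351.

\bibitem{W2} S.A.~Wolpert, The hyperbolic metric and the geometry of the
universal curve, J. Differential Geom. 31 (1990), 417--472.

\end{thebibliography}
\end{document}
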